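\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Simpler Fr\'echet Distance Approximation through Arc Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van der Horst, van Kreveld, Ophelders and Speckmann proved that the Fr\'echet distance between two polygonal curves with $n$ vertices can be $\alpha$-approximated in $O((n^2/\alpha)\log n)$ time, for every $\alpha\in[1,n]$ and in every fixed dimension.
We give a short, elementary proof.
By the triangle inequality, two prefixes within Fr\'echet distance $\delta$ differ in length by at most $2n\delta$.
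When the curves are parameterized by arc length, every $\delta$-matching therefore stays in a band around the diagonal.
After a greedy thinning of the vertices, the classical dynamic program searches this band in $O(n^2/\alpha)$ time.
The same inequality removes the logarithmic factor for all $\alpha\ge2$.
We also obtain a shorter proof of their $O((n^2/\alpha^3)\log^2 n)$ bound for curves on the line.
\end{abstract}

\section{Introduction}

The Fr\'echet distance measures how close two curves can be kept while both are traversed from start to end.
For polygonal curves with $n$ vertices, Alt and Godau~\cite{AG} compute it in $O(n^2\log n)$ time.
Conditional lower bounds exclude strongly subquadratic exact algorithms~\cite{Bri}, and extend to approximation factors below $3$ even on the line~\cite{BOS}.

This led to algorithms that trade accuracy for time.
For the discrete Fr\'echet distance, an $O(\alpha)$-approximation takes $O(n\log n+n^2/\alpha)$ time by a result of Bringmann and Mulzer~\cite{BM}, which Chan and Rahmati~\cite{CR} improved to $O(n\log n+n^2/\alpha^2)$.
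For the continuous distance, Colombe and Fox~\cite{CF} obtained $O((n^3/\alpha^2)\log n)$ time for $\alpha\in[\sqrt n,n]$.
The main theorem of van der Horst, van Kreveld, Ophelders and Speckmann~\cite{HKOS} lowers this to $O((n^2/\alpha)\log n)$ for all $\alpha\in[1,n]$.
In one dimension they reach $O((n^2/\alpha^3)\log^2n)$ for $\alpha\in[1,n^{1/3}]$.

Their proof applies a truncated smoothing to each coordinate and shows that this preserves matchings.
It finds the amount of smoothing by repeated median selection and constructs the smoothed curves with Cartesian trees.
It then bounds the number of reachable pairs of monotone pieces, and traces the boundary of an ortho-convex free space for each pair.
A reduction of Colombe and Fox turns the resulting decision algorithm into an approximation algorithm.

Constant factors have since been achieved in strongly subquadratic time, first by Cheng, Huang and Zhang~\cite{CHZ} and then by Liu and Wang~\cite{LW}.
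Van der Horst and Ophelders~\cite{HO} obtain a factor $3+\varepsilon$ in $\tilde O(n^{5/3})$ time.
Huang, Wang and Zhang~\cite{HWZ} obtain a constant factor in $O(n^{1+\varepsilon})$ time for every fixed $\varepsilon>0$, and Katz~\cite{Katz} gives a more direct route to $\tilde O(n^{3/2+\varepsilon})$ time for the discrete distance.
For most values of $\alpha$ these results are much stronger than the trade-off above.
The fastest of them rely on surrogate curves and precomputed reachability structures, however, and none of the stated bounds covers the end of the trade-off where $\alpha$ is close to $n$.

\paragraph{Results.}
We prove the main theorem of~\cite{HKOS} using only the triangle inequality and the algorithm of Alt and Godau.
The proof is Sections~\ref{sec:band}--\ref{sec:algorithm}.
It needs no smoothing, no projections, no data structures, and no reduction from~\cite{CF}.
For $\alpha\ge2$ it gives the slightly better running time $O(n^2/\alpha)$ (Theorem~\ref{thm:main}).
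In one dimension we obtain $O(n\log^2n+(n^2/\alpha^3)\log n)$ time (Theorem~\ref{thm:line}), which implies the second result of~\cite{HKOS}.
All algorithms are deterministic.

Several ingredients have precedents.
Cohen-Steiner and Edelsbrunner~\cite{CE} and Fasy~\cite{Fasy} bound the difference in length of two curves in terms of their Fr\'echet distance and total curvature.
Lemma~\ref{lem:band} is an elementary polygonal inequality of this kind.
Our contribution is to apply it to all prefixes in order to confine the search, a use we have not seen before.
Restricting a dynamic program to a band is familiar from edit distance~\cite{Ukk}, and it is also the plan of~\cite{HKOS}, where the band is measured in monotone pieces.
Our simplification is the greedy one used in~\cite{DHW}, with distances measured along the curve as in~\cite{CHUR}.
Searching with increasing precision is a standard device; see~\cite{BDHR} for a search with constant overhead on $c$-packed curves.
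In one dimension we keep the rectangles and exit sets of~\cite{HKOS}, and the shifted grid and substring comparisons of~\cite{CR}.
We dispense with smoothing, signatures, visiting orders and segment query structures.

\section{Preliminaries}

Let $P$ and $Q$ be polygonal curves in $\R^d$, with $d$ constant and at most $n$ vertices each.
Distances and lengths are measured in the Euclidean norm or, as in~\cite{HKOS}, in the $L_\infty$ norm.
We parameterize both curves by arc length, as $P\colon[0,L_P]\to\R^d$ and $Q\colon[0,L_Q]\to\R^d$.
Thus
\[
  \norm{P(x)-P(x')}\le|x-x'|,
\]
with equality along a single edge, and likewise for $Q$.
We assume $L_P,L_Q>0$, since the problem is trivial when a curve is a point.
We work on a real RAM.
In Sections~\ref{sec:line} and~\ref{sec:exit} we also use the floor function, to locate numbers in a uniform grid like that of~\cite{HKOS}.

\paragraph{Free space and matchings.}
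The \emph{free space diagram} is $\D(P,Q)=[0,L_P]\times[0,L_Q]$.
Each pair of edges determines a closed rectangle in it, called a \emph{cell}.
The \emph{$\delta$-free space} is $\F_\delta(P,Q)=\{(x,y):\norm{P(x)-Q(y)}\le\delta\}$.
A path is \emph{bimonotone} if neither coordinate decreases along it.
A point $z'$ is \emph{$\delta$-reachable} from $z$ if a bimonotone path in $\F_\delta(P,Q)$ leads from $z$ to $z'$.
When $z$ is not mentioned, it is $(0,0)$.
Such a path from $(0,0)$ to $(L_P,L_Q)$ is a \emph{$\delta$-matching}.

\paragraph{Fr\'echet distance.}
The \emph{Fr\'echet distance} $d_F(P,Q)$ is the least $\delta$ that admits a $\delta$-matching.
An \emph{$\alpha$-approximation} is a number between $d_F(P,Q)$ and $\alpha\,d_F(P,Q)$.
A \emph{$\beta$-decider} receives $\delta>0$ and outputs a true statement, either ``$d_F(P,Q)\le\beta\delta$'' (it \emph{accepts}) or ``$d_F(P,Q)>\delta$''.
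The following holds for all piecewise-linear parameterizations.

\begin{fact}[Alt and Godau~\cite{AG}]\label{fact:AG}
The $\delta$-reachable points on the top and right sides of a cell can be computed in constant time from those on its bottom and left sides.
Doing so column by column decides whether $d_F(P,Q)\le\delta$ in $O(n^2)$ time.
The value $d_F(P,Q)$ can be computed in $O(n^2\log n)$ time.
\end{fact}

We will let this propagation skip some cells, passing nothing through them.
It then still reports only reachable points, and it still detects any matching that avoids the skipped cells.

\section{Algorithmic outline}

Given $\delta>0$ and $\alpha\in[1,n]$, we set
\[
  w=2n\delta \qquad\text{and}\qquad h=\alpha\delta .
\]
Section~\ref{sec:band} shows that every $\delta$-matching lies in the \emph{band} $\{(x,y):|x-y|\le w\}$.
Section~\ref{sec:simplify} moves each curve by at most $h/2$, so that any parameter interval of length $h$ contains $O(1)$ vertices.
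The band then meets $O(nw/h)=O(n^2/\alpha)$ cells, and Section~\ref{sec:algorithm} propagates reachability through these cells only.
It is essential that the simplified curves inherit the \emph{original} parameters.
The simplification error then raises the distance threshold without widening the band.

For curves on the line, Section~\ref{sec:line} covers the band by at most $\alpha$ rectangles, and Section~\ref{sec:exit} crosses each rectangle with the help of substring comparisons.

\section{Confining the reachable free space}\label{sec:band}

\begin{lemma}\label{lem:band}
If $(x,y)$ is $\delta$-reachable, then $|x-y|\le2(n-1)\delta$.
\end{lemma}
\begin{proof}
By symmetry, assume $x>y$.
Let $0=x_0<\dots<x_k=x$ cut the prefix of $P$ up to $x$ into $k\le n-1$ line segments.
On a bimonotone path in $\F_\delta(P,Q)$ from $(0,0)$ to $(x,y)$, choose points $(x_i,y_i)$ with $0=y_0\le\dots\le y_k=y$.
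Then
\[
  x_i-x_{i-1}=\norm{P(x_i)-P(x_{i-1})}\le\norm{Q(y_i)-Q(y_{i-1})}+2\delta\le y_i-y_{i-1}+2\delta .
\]
Summing over $i$ gives $x\le y+2k\delta$.
\end{proof}

In particular, walking along both curves at the same speed is already a $2n$-approximation.

\begin{lemma}\label{lem:rough}
A $2n$-approximation to $d_F(P,Q)$ can be computed in $O(n)$ time.
\end{lemma}
\begin{proof}
Assume $L_P\ge L_Q$, write $\bar x=\min\{x,L_Q\}$, and let $U=\max_x\norm{P(x)-Q(\bar x)}$.
By convexity the maximum occurs at the parameter of a vertex of $P$ or $Q$, so one simultaneous scan finds it.
The path $x\mapsto(x,\bar x)$ is a $U$-matching, so $U\ge\delta^*:=d_F(P,Q)$.
For any $x$, take a point $(x,y)$ on a $\delta^*$-matching.
Since $y\le L_Q$, we have $|\bar x-y|\le|x-y|$.
Lemma~\ref{lem:band} now gives $\norm{P(x)-Q(\bar x)}\le\delta^*+|\bar x-y|\le2n\delta^*$.
\end{proof}

\section{Simplifying the curves}\label{sec:simplify}

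We divide the vertices of $P$ into \emph{groups} in one scan.
If the first vertex not yet in a group has parameter $s$, then the next group consists of all vertices with parameter in $[s,s+h]$.
The \emph{span} of a group is the parameter interval from its first to its last vertex.
Spans have length at most $h$, and their starting points are more than $h$ apart. Hence
\begin{equation}\label{eq:sparse}
  \text{an interval of length $\ell$ meets at most $\ell/h+2$ spans.}
\end{equation}
Let $\hat P\colon[0,L_P]\to\R^d$ interpolate linearly from $P(s)$ to $P(t)$ on each span $[s,t]$, and agree with $P$ elsewhere.
Its vertices are at the endpoints of the spans.
Define the groups of $Q$ and the curve $\hat Q$ in the same way.

\begin{lemma}\label{lem:error}
$\F_\delta(P,Q)\subseteq\F_{\delta+h}(\hat P,\hat Q)\subseteq\F_{\delta+2h}(P,Q)$.
\end{lemma}
\begin{proof}
For a point $x=(1-\mu)s+\mu t$ of a span $[s,t]$ we have
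\[
  \norm{P(x)-\hat P(x)}\le(1-\mu)(x-s)+\mu(t-x)=2\mu(1-\mu)(t-s)\le h/2 .
\]
The same bound holds for $Q$, and the triangle inequality gives both inclusions.
\end{proof}

\begin{lemma}\label{lem:cells}
The band meets $O(n^2/\alpha)$ cells of $\D(\hat P,\hat Q)$, and these can be listed column by column in $O(n^2/\alpha)$ time.
\end{lemma}
\begin{proof}
A cell $[s,t]\times[u,v]$ meets the band exactly when $[u,v]$ meets $[s-w,t+w]$.
If in addition $s\le u$, then $[s,t]$ meets $[u-w,u]$.
By~\eqref{eq:sparse}, this leaves $O(w/h+1)=O(n/\alpha)$ choices of $[s,t]$ for each of the fewer than $n$ choices of $[u,v]$.
The cells with $s>u$ are counted symmetrically.
In each column the cells form a contiguous range, and both ends of this range only move up from one column to the next.
Two pointers therefore suffice to list them.
\end{proof}

\section{The approximation algorithm}\label{sec:algorithm}

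The decision algorithm constructs $\hat P$ and $\hat Q$.
It then runs the propagation of Fact~\ref{fact:AG} on them with threshold $\delta+h$, skipping all cells that miss the band.
It accepts if it reaches $(L_P,L_Q)$.

\begin{theorem}\label{thm:decider}
For every $\alpha\in[1,n]$, this is a $(1+2\alpha)$-decider with running time $O(n^2/\alpha)$.
\end{theorem}
\begin{proof}
A $\delta$-matching between $P$ and $Q$ lies in the band by Lemma~\ref{lem:band}, and in $\F_{\delta+h}(\hat P,\hat Q)$ by Lemma~\ref{lem:error}.
So if one exists, the algorithm accepts.
If the algorithm accepts, Lemma~\ref{lem:error} gives $d_F(P,Q)\le\delta+2h=(1+2\alpha)\delta$.
Lemma~\ref{lem:cells} bounds the time.
\end{proof}

To approximate the distance itself, we start from Lemma~\ref{lem:rough} and repeatedly halve the approximation factor.

\begin{lemma}\label{lem:search}
For $\alpha\in[2,n]$, an $\alpha$-approximation can be computed in $O(n)$ time plus at most one call to a $\beta$-decider for each $\beta\in\{1,2,4,\dots\}$ with $\alpha/4<\beta<n$.
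\end{lemma}
\begin{proof}
Take $U$ from Lemma~\ref{lem:rough}; if $U=0$ we are done.
Let $\gamma$ be the power of two in $[2n,4n)$.
We maintain the invariant $U/\gamma\le d_F(P,Q)\le U$.
While $\gamma>\alpha$, which implies $\gamma\ge4$, call a $(\gamma/4)$-decider with $\delta=2U/\gamma$.
If it accepts, then $d_F(P,Q)\le U/2$, and we halve both $U$ and $\gamma$.
Otherwise $d_F(P,Q)>2U/\gamma$, and we halve only $\gamma$.
Once $\gamma\le\alpha$, return $U$.
\end{proof}

A $\beta$-decider takes $O(n^2/\beta)$ time, by Theorem~\ref{thm:decider} for $\beta\ge3$ and by Fact~\ref{fact:AG} for $\beta<3$.
The costs of the calls in Lemma~\ref{lem:search} thus form a geometric series with sum $O(n^2/\alpha)$.
For $\alpha<2$ we compute the distance exactly.
This proves the main theorem.

\begin{theorem}\label{thm:main}
For every $\alpha\in[1,n]$, the Fr\'echet distance between two curves with $n$ vertices in $\R^d$ can be $\alpha$-approximated in $O((n^2/\alpha)\log n)$ time.
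For $\alpha\ge2$, the time is $O(n^2/\alpha)$.
\end{theorem}

\section{The improvement in one dimension}\label{sec:line}

Now let $d=1$, let $\alpha\in[2,n]$ be an integer, and put $K=\lceil n/\alpha\rceil$, so that $w\le2Kh$.
We work with $P$ and $Q$ themselves.
We still form the groups of Section~\ref{sec:simplify}, and store the smallest and largest vertex value of each.

Consider a rectangle $X\times Y$ in $\D(P,Q)$, with $X=[x,x']$, and a set $S\subseteq[0,L_Q]$.
Adapting~\cite{HKOS}, we call $E\subseteq Y$ an \emph{exit set} for $S$ if
\begin{enumerate}
\item[(a)] $E$ contains every $y'\in Y$ such that $(x',y')$ is $\delta$-reachable from $(x,y)$ for some $y\in S\cap Y$;
\item[(b)] for every $y'\in E$, the point $(x',y')$ is $8\alpha\delta$-reachable from $(x,y)$ for some $y\in S$.
\end{enumerate}
Section~\ref{sec:exit} establishes the following.

\begin{theorem}\label{thm:exit}
Suppose that $X$ meets $O(K)$ spans of $P$, that $Y$ meets $O(K)$ spans of $Q$, and that the subcurves over $X$ and $Y$ have $m$ vertices in total.
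If $S$ is a union of $s=O(n)$ closed intervals, then an exit set made of $O(m)$ closed intervals can be computed in $O((s+m+K^2/\alpha^2)\log n)$ time.
\end{theorem}

By Lemma~\ref{lem:band} we may reject at once if $|L_P-L_Q|\ge w$.
Otherwise, merge the starting parameters of the groups of both curves into one sorted list.
Cut $[0,L_P]$ at every $4K$-th entry, beginning with the entry $0$, into intervals $X_r=[x_{r-1},x_r]$ for $r=1,\dots,k$.
The list has at most $2n$ entries, so $k\le\alpha$.
Let
\[
  Y_r=[x_{r-1}-w,\;x_r+w]\cap[0,L_Q].
\]
By construction and by~\eqref{eq:sparse}, both $X_r$ and $Y_r$ meet $O(K)$ spans.
Of any three consecutive entries of the list, two come from the same curve and are more than $h$ apart.
So every $X_r$ except the last is longer than $2Kh\ge w$, and each parameter lies in $O(1)$ of the intervals $X_r$ and $Y_r$.
If $m_r$ counts the vertices of the subcurves over $X_r$ and $Y_r$, it follows that $\sum_r m_r=O(n)$.

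Set $S_0=\{0\}$, and let $S_r$ be an exit set for $S_{r-1}$ in $X_r\times Y_r$.
We accept if $L_Q\in S_k$.

\begin{theorem}\label{thm:decider-line}
This is an $8\alpha$-decider with running time $O((n+n^2/\alpha^3)\log n)$.
\end{theorem}
\begin{proof}
If a $\delta$-matching exists, choose points $(x_r,y_r)$ on it with $y_0=0$ and $y_k=L_Q$.
Lemma~\ref{lem:band} gives $y_{r-1},y_r\in Y_r$.
By (a) and induction, $y_r\in S_r$ for all $r$, so we accept.
If we accept, then concatenating paths from (b) gives an $8\alpha\delta$-matching.
By Theorem~\ref{thm:exit}, the total time is $O((n+kK^2/\alpha^2)\log n)=O((n+n^2/\alpha^3)\log n)$.
\end{proof}

This yields a $\beta$-decider with running time $O((n+n^2/\beta^3)\log n)$: take $\alpha=\lfloor\beta/8\rfloor$ for $\beta\ge16$, and use Fact~\ref{fact:AG} for $\beta<16$.
We sum over the calls in Lemma~\ref{lem:search}, and again use the exact algorithm for factors below $2$.

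\begin{theorem}\label{thm:line}
For every $\alpha\in[1,n]$, the Fr\'echet distance between two curves with $n$ vertices in $\R$ can be $\alpha$-approximated in $O(n\log^2n+(n^2/\alpha^3)\log n)$ time.
For $\alpha\le n^{1/3}$, this is $O((n^2/\alpha^3)\log^2n)$.
\end{theorem}

\section{Computing exit sets}\label{sec:exit}

It remains to prove Theorem~\ref{thm:exit}.
We describe each curve by the successive distinct grid points that it visits, as in the classical embedding of a random walk in Brownian motion.
Along a $\delta$-matching, the two descriptions can fall out of step only where both curves turn around near a grid point.
Shifting the grid makes such places rare.

\subsection{Labelling the curves}

Let $H=2h=2\alpha\delta$, and consider the $\alpha$ grids $2c\delta+H\Z$ for $c=0,\dots,\alpha-1$.
A group is \emph{bad} for a grid if its smallest or largest value is within distance $\delta$ of a grid point.
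The grids partition $2\delta\Z$, so each group is bad for at most four of them.
We consider only the $O(K)$ groups of $P$ and $Q$ whose spans meet $X$ and $Y$, respectively, and fix a grid for which the fewest of these are bad.
By averaging, there are $O(K/\alpha)$ bad groups.

We cut $X$ into consecutive closed intervals $I_0,\dots,I_M$, called \emph{stages}, with \emph{labels} $a_0,\dots,a_M$.
The label $a_0$ is a grid point nearest to $P(x)$.
Stage $I_i$ ends as soon as $P$ reaches $a_i-H$ or $a_i+H$, and the value reached is $a_{i+1}$.
The last stage, possibly a single point, ends at $x'$ without this happening.
Thus $P$ stays within distance $H$ of $a_i$ on $I_i$, and all stages except the first and last have length at least $H$.
In the same way, $Q$ cuts $Y$ into stages $J_0,\dots,J_N$ with labels $b_0,\dots,b_N$.

A stage is \emph{marked} if it or an adjacent stage meets the span of a bad group of its curve.
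Spans have length at most $h<H$, so $O(K/\alpha)$ stages are marked.

\subsection{A sparse reachability graph}

We call the rectangle $I_i\times J_j$ the \emph{block} $(i,j)$.
It is \emph{close} if $|a_i-b_j|\le2H$, and \emph{level} if $a_i=b_j$.
Define a directed acyclic graph $G$ as follows.
\begin{itemize}
\item The nodes are the close blocks $(i,j)$ for which $i\le2$, or $i\ge M-1$, or both $I_i$ and $J_j$ are marked.
\item A node $(i,j)$ has an arc to each of $(i+1,j)$ and $(i,j+1)$ that is a node.
It also has an arc to the next node $(i+\ell,j+\ell)$ on its diagonal, provided that $a_i\cdots a_{i+\ell}=b_j\cdots b_{j+\ell}$ as strings.
\end{itemize}

\begin{lemma}\label{lem:complete}
Let $y,y'\in Y$, and suppose that $(x',y')$ is $\delta$-reachable from $(x,y)$.
Then $G$ has a path from a node $(0,j)$ with $y\in J_j$ to a node $(M,j')$ with $y'\in J_{j'}$.
\end{lemma}
\begin{proof}
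Follow a bimonotone path $\pi$ in $\F_\delta(P,Q)$ from $(x,y)$ to $(x',y')$.
Say that a curve \emph{moves} when it enters its next stage, and order simultaneous moves arbitrarily.
This gives a sequence of blocks $z_0,\dots,z_t$ from column $0$ to column $M$, in which each move increases one index by one.
We show that $G$ has a path from $z_0$ to $z_t$.

The two labels of each $z_u$ differ by a multiple of $H$ that is at most $2H+\delta$, so $z_u$ is close.
Hence the first three and the last two blocks are nodes, and we may assume $t\ge3$.
At a move, the moving curve is exactly at its new label.
So for $u\ge1$ the labels of $z_u$ differ by at most $H+\delta$, and therefore by $0$ or $H$.
Each move changes one label by $H$.
Thus $z_1,\dots,z_t$ are alternately level and not level, and the first and last level blocks among them are nodes.

Consider consecutive level blocks $z_u=(i,j)$ and $z_{u+2}$, with $u\ge1$.
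Either $z_{u+2}=(i+1,j+1)$, which we call a \emph{diagonal step}, or one curve moves twice.
We claim that in the second case $z_u$, $z_{u+1}$ and $z_{u+2}$ are nodes, and so form a path in $G$.

By symmetry, suppose that $P$ moves twice, with $a_i=a_{i+2}=b_j=g$ and $a_{i+1}=g+H$.
Consider the two subcurves that $\pi$ traverses from the move into $z_u$ until the move into $z_{u+2}$.
At both of these moves one curve is at $g$, so both subcurves start and end at values at most $g+\delta$.
In between, $P$ reaches $g+H$, whereas $Q$ remains in stage $J_j$ and does not exceed $g+H$.
The maxima $p$ and $q$ of the two subcurves differ by at most $\delta$, so
\[
  g+H-\delta\;\le\;q\;\le\;g+H\;\le\;p\;\le\;g+H+\delta .
\]
Each maximum exceeds the end values of its subcurve by at least $H-2\delta\ge h$.
It is therefore attained at a vertex whose parameter is at least $h$ away from both ends.
The entire group of this vertex then lies on the subcurve, so the vertex has the largest value in its group.
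By the displayed inequalities, the group is bad.
For $Q$ this vertex lies in $J_j$.
For $P$ we can take it in $I_{i+1}$, since $P\le g+H$ on $I_i$ and $I_{i+1}$ starts at value $g+H$.
So $I_i$, $I_{i+1}$, $I_{i+2}$ and $J_j$ are marked, which proves the claim.

Consequently, every maximal run of diagonal steps starts and ends at a node.
Such a run consists of consecutive level blocks on one diagonal, so diagonal arcs of $G$ lead from its start to its end.
Together these pieces form a path from $z_0$ to $z_t$.
\end{proof}

\begin{lemma}\label{lem:sound}
Suppose that $G$ has a path from $(0,j)$ to $(M,j')$, and let $y\in J_j$ and $y'\in J_{j'}$ satisfy $y\le y'$.
Then $(x',y')$ is $8\alpha\delta$-reachable from $(x,y)$.
\end{lemma}
\begin{proof}
Expanding the diagonal arcs gives a sequence of close blocks in which each step increases one or both indices by one.
Close blocks lie in $\F_{4H}(P,Q)$, and $4H=8\alpha\delta$.
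Join the bottom-left corners of the blocks in order, and finish at the top-right corner of the last block.
This is a bimonotone path inside the blocks.
Now clamp its second coordinate to $[y,y']$.
A point that is raised to $y$ lies in a block of row $j$ and stays in that block.
The same holds for row $j'$ and a point that is lowered to $y'$.
The result is a bimonotone path in $\F_{4H}(P,Q)$ from $(x,y)$ to $(x',y')$.
\end{proof}

For a node $z$, let $\lambda(z)$ be the least $y\in S$ such that $y\in J_j$ for some node $(0,j)$ with a path to $z$.
Set $\lambda(z)=\infty$ if there is no such $y$.
Define
\[
  E=\bigcup_{\text{nodes }(M,j')}\ J_{j'}\cap[\lambda(M,j'),\infty).
\]
This set satisfies (a) by Lemma~\ref{lem:complete} and (b) by Lemma~\ref{lem:sound}, so it is an exit set for $S$.

\subsection{Constructing the graph}

We use one textbook tool, based on suffix trees and lowest common ancestors.

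\begin{fact}[see~\cite{Gus}]\label{fact:strings}
Two strings of total length $m$ over an ordered alphabet can be preprocessed deterministically in $O(m\log m)$ time, so that any two of their substrings can be tested for equality in constant time.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:exit}]
Only $O(m)$ groups are considered.
We list the at most four grids for which each is bad, and sort this list to find the best grid in $O(m\log n)$ time.

A long edge may contain many stages, so we store the stages implicitly.
The labels of the stages entered along one edge form an arithmetic progression with difference $H$ or $-H$.
One scan computes these progressions and their index ranges in $O(m)$ time.
Binary search then gives the label and endpoints of a stage, or the stage at a given parameter, in $O(\log n)$ time.

Each progression contains a given grid point at most once.
So every column has $O(m)$ close blocks, which we can list by going through the progressions.
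In particular, $E$ consists of $O(m)$ intervals.
Adding the pairs of marked stages, $G$ has $O(m+K^2/\alpha^2)$ nodes, each with at most three outgoing arcs.
We find the candidate arcs by sorting the nodes along rows, columns and diagonals.

To test a diagonal arc, call a label a \emph{turn} if it is larger than both of its neighbours in the label sequence, or smaller than both.
Each progression contains at most two turns, so the two strings of turns have length $O(m)$.
Consecutive labels differ by exactly $H$.
Hence two label substrings are equal if and only if they have the same first label, the same last label, and the same string of turns strictly in between.
Binary search and Fact~\ref{fact:strings}, applied to the strings of turns, decide this in $O(\log n)$ time.

Finally, we sort and merge the intervals of $S$, and find $\min(S\cap J_j)$ for each node $(0,j)$ by binary search.
Propagating minima along the arcs, in lexicographic order of the nodes, gives $\lambda$ and thus $E$.
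The total time is $O((s+m+K^2/\alpha^2)\log n)$.
\end{proof}

\section{Concluding remarks}

In~\cite{HKOS}, progress along a curve is measured by counting monotone pieces, and the curves are smoothed to make this count stable.
Arc length is stable enough without any preparation, which is why the proof becomes short.
It also does not refer to coordinates.
For the Euclidean norm and $\alpha\ge2$, the algorithm of Theorem~\ref{thm:main} takes $O(dn^2/\alpha)$ time when $d$ is part of the input, with no loss in the approximation factor.

Lemma~\ref{lem:band} is tight: let $P$ alternate between $-\delta$ and $\delta$ while $Q$ waits at $0$.
A better trade-off therefore needs a further idea, such as the one in Section~\ref{sec:exit}.
We do not know whether that argument has an equally elementary counterpart in higher dimensions.

\begin{thebibliography}{99}

\bibitem{AG} H.~Alt and M.~Godau.
Computing the Fr\'echet distance between two polygonal curves.
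\emph{Int. J. Comput. Geom. Appl.} 5:75--91, 1995.

\bibitem{BDHR} L.~Blank, A.~Driemel, S.~Har-Peled, and M.~Richter.
The quick dog jumps the log.
arXiv:2607.09917, 2026.

\bibitem{Bri} K.~Bringmann.
Why walking the dog takes time: Fr\'echet distance has no strongly subquadratic algorithms unless SETH fails.
In \emph{Proc. FOCS}, 2014.

\bibitem{BM} K.~Bringmann and W.~Mulzer.
Approximability of the discrete Fr\'echet distance.
\emph{J. Comput. Geom.} 7(2):46--76, 2016.

\bibitem{BOS} K.~Buchin, T.~Ophelders, and B.~Speckmann.
SETH says: Weak Fr\'echet distance is faster, but only if it is continuous and in one dimension.
In \emph{Proc. SODA}, 2019.

\bibitem{CR} T.~M. Chan and Z.~Rahmati.
An improved approximation algorithm for the discrete Fr\'echet distance.
\emph{Inf. Process. Lett.} 138:72--74, 2018.

\bibitem{CHZ} S.-W. Cheng, H.~Huang, and S.~Zhang.
Constant approximation of Fr\'echet distance in strongly subquadratic time.
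In \emph{Proc. STOC}, 2025. arXiv:2503.12746.

\bibitem{CE} D.~Cohen-Steiner and H.~Edelsbrunner.
Inequalities for the curvature of curves and surfaces.
\emph{Found. Comput. Math.} 7:391--404, 2007.

\bibitem{CF} C.~Colombe and K.~Fox.
Approximating the (continuous) Fr\'echet distance.
In \emph{Proc. SoCG}, 2021. arXiv:2007.07994.

\bibitem{CHUR} J.~Conradi, I.~van der Hoog, F.~Uldahl, and E.~Rotenberg.
Tight Fr\'echet bounds for $\lambda$-low density curves.
arXiv:2604.24135, 2026.

\bibitem{DHW} A.~Driemel, S.~Har-Peled, and C.~Wenk.
Approximating the Fr\'echet distance for realistic curves in near linear time.
\emph{Discrete Comput. Geom.} 48:94--127, 2012.

\bibitem{Fasy} B.~T. Fasy.
The difference in length of curves in $\R^n$.
\emph{Acta Sci. Math. (Szeged)} 77:359--367, 2011.

\bibitem{Gus} D.~Gusfield.
\emph{Algorithms on Strings, Trees, and Sequences}.
Cambridge University Press, 1997.

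\bibitem{HKOS} T.~van der Horst, M.~van Kreveld, T.~Ophelders, and B.~Speckmann.
Faster Fr\'echet distance approximation through truncated smoothing.
arXiv:2401.14815. Full version of papers at SODA 2023 and SoCG 2024.

\bibitem{HO} T.~van der Horst and T.~Ophelders.
A strongly-subquadratic $(3+\varepsilon)$-approximation for the Fr\'echet distance for paths in metric spaces.
arXiv:2607.08893, 2026.

\bibitem{HWZ} H.~Huang, Z.~Wang, and S.~Zhang.
Constant approximation of Fr\'echet distance in near-linear time.
arXiv:2611.00240, 2026.

\bibitem{Katz} M.~J. Katz.
A simple bootstrap for constant-factor approximation of the discrete Fr\'echet distance.
arXiv:2612.01803, 2026.

\bibitem{LW} L.~Liu and J.~Wang.
$(5+\epsilon)$-approximation of Fr\'echet distance in strongly subquadratic time.
arXiv:2607.06864, 2026.

\bibitem{Ukk} E.~Ukkonen.
Algorithms for approximate string matching.
\emph{Information and Control} 64:100--118, 1985.

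\end{thebibliography}

\end{document}
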